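\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Square-root bounds for cohomological forms]{Square-root bounds for cohomological automorphic forms on $\mathrm{GL}_2$ and the vanishing of $\mu$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

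\begin{abstract}
Let $F$ be a number field of degree $r$. We prove that the cohomological cusp forms on $\PGL_2/F$ of fixed level and parallel weight $k$ have dimension $O(k^{\lfloor r/2\rfloor+\epsilon})$, provided that the $\mu$-invariants of the congruence towers at the places above one large split prime vanish. This exponent is sharp for CM fields and for cubic fields. It comes from an unconditional theorem on admissible representations of $\PGL_2(\Q_p)^r$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ of degree $r$ and a compact open subgroup $K_f$ of $\PGL_2(\mathbb A_{F,f})$, and put
\[Y(K_f)=\PGL_2(F)\backslash\PGL_2(\mathbb A_F)/K_\infty^\circ K_f.\]
For even $k$ let $V_k=\mathrm{Sym}^k\otimes\det^{-k/2}$. Write $S_k(K_f)$ for the space of cusp forms contributing to $H^*(Y(K_f),V_k^{\otimes r})$.

For totally real $F$ this space has dimension of order $k^r$. For other fields one expects almost all forms to be lifts. Base change gives $\dim S_k(K_f)\gg k^{\lfloor r/2\rfloor}$, at suitable levels, when $F$ is a quadratic extension of a totally real field or is cubic.

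Let $p$ split completely in $F$, with $K_f$ maximal at $p$, and let $\mathfrak p\mid p$. Write $K_f(p\mathfrak p^n)$ for the principal congruence subgroup of $K_f$ of level $p\mathfrak p^n$. We say that $\mu(\mathfrak p)=0$ if
\[\dim H_*(Y(K_f(p\mathfrak p^n)),\F_p)=o(p^{3n}),\]
that is, if the mod $p$ Betti numbers of the $\mathfrak p$-adic tower are sublinear in the volume.

\begin{theorem}\label{A}
There is an absolute constant $p_0$ with the following property. If $p\geq p_0$ is as above and $\mu(\mathfrak p)=0$ for $s$ of the primes $\mathfrak p\mid p$, then
\[\dim S_k(K_f)\ll_\epsilon k^{\lfloor r-s/2\rfloor+\epsilon}.\]
In particular, if $s=r$ for one such $p$, then $\dim S_k(K_f)\ll_\epsilon k^{\lfloor r/2\rfloor+\epsilon}$.
\end{theorem}

For $F$ not totally real, the exponents in the literature are $r-\frac13+\epsilon$ (Marshall \cite{Ma}), $r-\frac12+\epsilon$ (Hu \cite{Hu}) and $r-1$ (Fu \cite{Fu}). The last is sharp for imaginary quadratic fields, and Fu suggests that it is sharp whenever $F$ has a single complex place. Theorem \ref{A} improves it as soon as $s\geq3$.

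Those three bounds are unconditional, and Theorem \ref{A} is not. For $F$ not totally real, the analogue of $\mu(\mathfrak p)=0$ with rational coefficients is known \cite{CE09}, but the mod $p$ statement is open. Conditions of this kind are conjectured in \cite{CE11} and assumed in \cite{Ma0}. We have not been able to remove ours. What we obtain unconditionally is a dichotomy: either the square-root bound holds, or every large split prime carries a tower with linear mod $p$ homology growth.

The earlier proofs use that completed homology is a torsion Iwasawa module. This gives one equation, from which they save at most one power of $k$. Our hypothesis also concerns only codimension one. The further saving comes from the following result. Let $G=\PGL_2(\Q_p)$ and $K=\PGL_2(\Z_p)$, with congruence subgroups $K_n$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$.

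\begin{theorem}\label{B}
Let $p\geq p_0$, and let $M$ be a finitely generated $\cO[[K^r]]$-module with a compatible action of $G^r$. Let $\Sigma\subset\{1,\dots,r\}$. Suppose that for each $i\in\Sigma$ the coinvariants of $M/\varpi$ under $\prod_{j\neq i}K_1$ are torsion over $\F[[K_1]]$. Then
\[\dim H_*(K^r,M\otimes V_k^{\otimes r})\ll_\epsilon k^{\lfloor r-|\Sigma|/2\rfloor+\epsilon}.\]
\end{theorem}

Following \cite{Hu}, we use Pa\v sk\=unas' theory to regard $M$ as a module over a product of local deformation rings. We label each form by the $r$ integers giving the positions of its slopes. We show that the local data depend $p$-adically analytically on these labels, away from small holes. Forms thus become integer points near an analytic set, and the determinant method \cite{BoP,HB,PW} places them on few algebraic varieties. Finally, each hole reflects one label, unless a second label meets a hole at the same time. Repeated reflections contradict the torsion hypothesis. So the labels must vary in pairs, which explains the exponent.

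The slope estimates adapt the ghost series of Bergdall and Pollack \cite{BP}, the halo argument of Liu, Wan and Xiao \cite{LWX}, and the corank and change-of-basis arguments of Liu, Truong, Xiao and Zhao \cite{LTXZ}. The interpolation uses the twin forms of the infinite fern of Gouv\^ea and Mazur \cite{GM}.

\subsubsection*{Notation}
We take $p$ large and enlarge $\cO$ freely. The valuation $v$ has $v(p)=1$, and is extended to polynomials and power series as the minimum over coefficients. The letter $C$ denotes a complete algebraically closed extension of $\Q_p$. Constants in $O(1/p)$ are absolute. Other constants may depend on $p$, $M$ and $\epsilon$.

\section{Analytic functions and integer points}

We use Berkovich curves \cite{BPR}. On a skeleton, the valuation of an analytic function is superharmonic away from the Shilov boundary, and that of a unit is harmonic. A circle is identified with its Gauss point.

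\begin{lemma}\label{harnack}
Let $u$ be analytic with $v(u)\geq0$ on a smooth affinoid curve. Let $\xi,\xi'$ lie on a skeleton with $O(1)$ edges. Suppose they are joined by a path of length $\lambda$ at distance $\gg1$ from the boundary. Then $v(u(\xi'))\gg(1+\lambda)^{-O(1)}v(u(\xi))$.
\end{lemma}

\begin{proof}
If $v(u)$ decreases with slope $\sigma$ at a point of the path, superharmonicity lets it keep decreasing with slope $\gg\sigma$ until the boundary. Hence $\sigma\ll v(u)$ at that point. This handles distances at most $1$, and concavity handles long edges.
\end{proof}

\begin{lemma}\label{green}
Let $1\leq m_1<m_2<m_3-1$. On a finite cover of degree at most $n$ of the annulus $m_1-1\leq v(z)\leq m_3$, let $\phi\geq0$ be superharmonic and $\theta$ harmonic. Suppose that $\theta\leq\theta_0$ above the circle $m_3$ and $\theta\leq\theta_0+\theta_1$ above the circle $m_1$, where $\theta_1>0$. Let $\xi$ lie above $m_2$, with $\theta(\xi)\geq\theta_0+c\theta_1$ and $c>0$. Then some $\xi'$ above $m_1$ satisfies
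\[\theta(\xi')>\theta_0,\qquad\phi(\xi')\geq c\,\phi(\xi)/(2n^2m_3).\]
\end{lemma}

\begin{proof}
Consider harmonic measure from $\xi$ on the part above $[m_1,m_3]$. The points above $m_1$ with $\theta>\theta_0$ have measure at least $c$. One of them, $\xi'$, has measure at least $c/n$.

Let $\mathcal G$ be the Green function of the skeleton vanishing above the two ends. It is symmetric, and $\mathcal G(\xi,\xi')\geq(c/n)\mathcal G(\xi',\xi')$. Its diagonal values are resistances to the boundary, so $\mathcal G(\xi',\xi')\geq1/(2n)$ and $\mathcal G(\xi,\xi)\leq m_3$. The minimum principle gives $\phi\geq\phi(\xi)\mathcal G(\cdot,\xi)/\mathcal G(\xi,\xi)$.
\end{proof}

The next lemma is Heath-Brown's form of the determinant method \cite{HB}.

\begin{lemma}\label{det}
Let $0\neq Q\in\Z[x_1,\dots,x_\delta]$ have degree and logarithmic height $k^{o(1)}$. Its integer zeros in $[0,k]^\delta$ lie on $O(k^\epsilon)$ hypersurfaces of degree $O_\epsilon(1)$ with integer coefficients of size $k^{O_\epsilon(1)}$.
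\end{lemma}

\begin{proof}
Assume $\delta>1$, the other case being clear. Each zero is a nonsingular zero of some derivative of $Q$. It stays nonsingular modulo one of the first $k^{o(1)}$ primes $\ell>k^{\epsilon/2\delta}$. Fix the derivative, the prime and the class modulo $\ell$, in $O(k^\epsilon)$ ways.

These zeros lie on an $\ell$-adic graph in $\delta-1$ variables. By Taylor expansion, a maximal determinant of the monomials of degree at most $e$ at such points has $\ell$-adic valuation $\gg e^{\delta^2/(\delta-1)}$. Its size is $k^{O(e^{\delta+1})}$, so it vanishes if $e$ is a large constant. Cramer's rule gives the hypersurface.
\end{proof}

\section{Representations of $\PGL_2(\Q_p)$}\label{reps}

\subsection{One factor}
Fix a block of the category dual to locally finite smooth $\cO$-torsion representations of $G$. Let $P$ be the sum of the projective envelopes of its irreducible objects, $\mathcal E=\mathrm{End}(P)$, and $R$ the centre of $\mathcal E$. By \cite{Pa}, $R$ is complete local Noetherian, $\mathcal E$ is finite over $R$, and $\dim R/\varpi=3$. The module $P$ is projective over $\cO[[K]]$ \cite{EP}.

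Put $\mathcal M=(P/\varpi)_{K_1}$ and $\fb=\Ann_R\mathcal M$. Let $\fc$ be a power of $\fb$ killing $(P/p)_{K_2}$. We use the following results of \cite{Hu}, in which $N$ is any coadmissible object of the block killed by $\varpi$.
\begin{enumerate}
\item[(a)] $\mathcal M$ is Cohen--Macaulay of dimension one, and at most four Serre weights occur in its cosocle (\S3.3).
\item[(b)] $\Ann N+\fb$ is open in $R$ (Propositions 5.5 and 5.6).
\item[(c)] $N$ is torsion over $\F[[K_1]]$ if and only if $\dim R/\Ann N\leq1$ (Corollary 5.16).
\item[(d)] If $N$ is torsion, its coinvariants under $T_1(p^e)=\bigl(\begin{smallmatrix}1+p\Z_p&p^e\Z_p\\p^e\Z_p&1+p\Z_p\end{smallmatrix}\bigr)$ have dimension $O(ep^e)$ (Theorem 1.2).
\end{enumerate}
If $t\in\mathfrak m_R$ and $\fb+(t)$ is open, then (a) and \cite[Proposition 3.10]{Hu} show that $P$ is finite projective over $A[[K]]$, where $A=\cO[[t]]$.

\subsection{Equations for $M$}
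We may assume that $M$ lies in one block. Then $M=\mathrm m\otimes_{\widehat\otimes\mathcal E_i}\mathbf P$, where $\mathbf P=\widehat\otimes P_i$ and $\mathrm m$ is finite over $\mathbf R=\widehat\otimes R_i$ \cite[Appendix B]{GN}. Let $\mathcal Y\subset\mathrm{Spec}\,\mathbf R$ be the support of $\mathrm m$.

\begin{proposition}\label{equations}
There are $t_i\in\mathfrak m_{R_i}$ with $\fb_i+(t_i)$ open, and $f_i\in\Ann M$ with $f_i\equiv t_i$ modulo $(p,\fc_1,\dots,\fc_r)$. They can be chosen so that, for $i\in\Sigma$, there are $h_i\in\mathfrak m_{R_i}$ and $f_i'\in\Ann M$ with $P_i/(\varpi,t_i,h_i)$ torsion and
\[f_i\equiv t_i,\qquad f_i'\equiv h_i\qquad\text{modulo }(p,\fc_j:j\neq i).\]
\end{proposition}

\begin{proof}
In one factor, let $\mathfrak q\supset\fb$ be prime, and let $\mathrm n$ be a simple right module over the fibre of $\mathcal E$ at $\mathfrak q$. We claim that $\mathrm n\otimes_{\mathcal E}\mathcal M\neq0$. At the closed point, this says that an irreducible representation has $K_1$-invariants. At another point, choose an $\mathcal E$-lattice $\mathrm n_0\subset\mathrm n$. If the claim failed, $\mathrm n_0\otimes P$ would be coadmissible with annihilator $\mathfrak q$, against (b).

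It follows that the coinvariants of $M/\varpi$ under $\prod_{j\in J}K_1$ have support $\mathcal Y\cap V(\varpi,\fb_j:j\in J)$. For $J=\{1,\dots,r\}$ this is the closed point. For $J=\{j\neq i\}$ with $i\in\Sigma$, facts (b) and (c) let us choose $t_i,h_i$ killing these coinvariants, with $\fb_i+(t_i)$ open and $\dim R_i/(\varpi,t_i,h_i)=1$. Now replace all $t_i,h_i$ by large powers.
\end{proof}

The $f_i$ form a regular sequence on $\widehat\otimes\mathcal M_i$, so $\mathbf P/(f)$ is finite projective over $\cO[[K^r]]$. Resolve $M$ by finite sums of copies of this module. Then $H_j(K^r,M\otimes V_k^{\otimes r})$ is a subquotient of $O(1)$ copies of
\begin{equation}\label{ambient}
\bigl(\widehat\otimes_i(P_i\otimes V_k)_K\bigr)/(f_1,\dots,f_r),
\end{equation}
and it is supported on $\mathcal Y$.

\section{Key computation}

In this section and the next we work with one factor $(P,R,t)$.

\subsection{Preparation}
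Let $\omega$ be the Teichm\"uller character and fix $a\in\Z/(p-1)$. Consider the characters $\chi$ of $\Z_p^\times$ with tame part $\omega^a$. We use the coordinate $1+w=\chi(1+p)^2$, and write $1+w=(1+p)^\kappa$ when $v(w)\geq\frac12$. The Iwahori subgroup $\mathrm{Iw}$ acts on functions on $\Z_p$ by
\[f(z)\longmapsto\chi\Bigl(\frac{(x_3z+x_4)^2}{x_1x_4-x_2x_3}\Bigr)f\Bigl(\frac{x_1z+x_2}{x_3z+x_4}\Bigr).\]
The $A[[\mathrm{Iw}]]$-linear maps from $P$ to $A[1/p]$-valued locally analytic functions carry commuting actions of $R$ and of the usual compact operator $U$. At a point $(w,t)$ with $|t|<1$, we order the eigensystems $(y\colon R\to\cO_C,\ \alpha\neq0)$ by their slope $v(\alpha)$.

We always assume $v(w)\geq1/p$. Eigenvectors are then analytic on the cosets of $p\Z_p$, and $K_2$ acts trivially modulo $p$ on the unit ball of such functions. Thus $y(\fc)\subset p\cO_C$.

Let $\Pi$ be the Atkin--Lehner element. As a module for $\langle\mathrm{Iw},\Pi\rangle$, $P$ is projective, hence induced from the finite group generated by $\Pi$ and the Teichm\"uller torus. The monomials $z^i$ therefore give a \emph{Taylor basis}, with $\mu(i)$ elements in degree $i$. The function $\mu$ has period $p-1$ and satisfies $\mu(i)=\mu(2a-i)$. By (a), it is supported on at most eight classes. Put
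\[D(n)=\sum_{0\leq i<n}\mu(i),\qquad\lambda(n)=\sum_{0\leq i<n}\mu(i)(i-\lfloor i/p\rfloor).\]
Projecting $\binom zi$ to the torus character of $z^i$ gives a \emph{Mahler basis}. We use three standard facts.

\begin{enumerate}
\item[(F1)] In the Mahler basis, an entry of $U$ with row degree $i$ and column degree $j$ lies in $(p,w)^{\max(0,i-\lfloor j/p\rfloor)}$ \cite[Proposition 3.14]{LWX}.
\item[(F2)] Let $d\geq1$ with $d\equiv2a+1\pmod{p-1}$, and let $w_d$ be the point $\kappa=d-1$. Polynomials of degree less than $d$ form a representation $W_d$ of $G$. They give a $U$-stable subspace, with slopes at least $d$ on the quotient. On this subspace $U+p^{(d-1)/2}\Pi$ factors through $\Hom_{A[[K]]}(P,W_d\otimes A)$, whose rank we call $D^{\rm ur}(d)$. The Taylor basis can be chosen so that $\Pi$ is monomial, exchanging degrees $i$ and $d-1-i$.
\item[(F3)] Let $d\geq1$ be arbitrary and $1+w=\zeta(1+p)^{d-1}$, with $\zeta$ of order $p$. There are $D(pd)$ classical eigensystems of conductor $p^2$. They have slope at most $d$, and all others have slope at least $d$. The Atkin--Lehner involution matches them with those for $(d-1-a,\zeta^{-1})$, by $(y,\alpha)\mapsto(y,up^d/\alpha)$ with $u$ a fixed unit. On that side $\mu(i)$ is replaced by $\mu(d-1-i)$. See \cite[\S3]{LWX}.
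\end{enumerate}
The relations for $U$ in (F2) and (F3) are identities in Hecke algebras of $G$, so they apply to $P$.

For $p\mid n$, let $d$ run through the integers of (F2) with $n+n/p<d<(p+1)n$. Define
\[m_n(d)=\min(D(n),D(d-n))-D^{\rm ur}(d),\qquad\mathsf G_n(w)=\prod_d(w-w_d)^{m_n(d)}.\]

\begin{lemma}\label{degree}
We have $\sum_dm_n(d)=\lambda(n)$.
\end{lemma}

\begin{proof}
Both sides are multiplicities of virtual representations of $\PGL_2(\F_p)$ against the projective module $P$. We compare their Brauer characters. There are $n/p$ values $d<2n$ and $n$ values $d>2n$.

At the identity, summing two arithmetic progressions gives $(p^2-1)n^2/2p$ on each side. At a nonsplit element, the characters of $p+1$ consecutive $W_d$ sum to zero, so both sides vanish.

At $\mathrm{diag}(z,1)$ with $z\neq1$, put $X=z^{n-a}/(z-1)+z^{a-n}/(z^{-1}-1)$. The trace $T$ on $W_d$ is independent of $d$. The characters corresponding to $D(n)$ and $D(d-n)$ are $T+X$ and $T-X$. So the left side is $(n-n/p)X$. The right side is the same, because
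\[\sum_{i<n}(i-\lfloor i/p\rfloor)z^i=\sum_{i<n}iz^i-\sum_{i<n/p}iz^i=(n-n/p)\frac{z^n}{z-1}.\qedhere\]
\end{proof}

\subsection{Vertices of the Newton polygon}
Put $\wt(i)=|i+\frac12-n|$. Call $n>0$ a \emph{cut} if $p\mid n$ and every basis degree $i$ has $\wt(i)\geq p/20$. Call it \emph{good} if these degrees also satisfy $|v(i!)-v(n!)|\leq200\wt(i)/p$.

Let $\rho_d=|d-2n|/200$. We allow one \emph{special} value $d'$, for which $\rho_{d'}=0.45|d'-2n|$ instead. The \emph{hole} at $d$ is the disc $v(\kappa+1-d)>\rho_d$.

\begin{proposition}\label{vertex}
Let $n$ be a good cut. Outside the holes with $n+n/p<d<(p+1)n$, and for all $|t|<1$, the Newton polygon of $U$ has the vertex $(D(n),v(\mathsf G_n(w)))$. On $v(w)<1$ this holds for every cut.
\end{proposition}

\begin{proof}
Let $I_0$ be the set of basis elements of degree less than $n$, and write $\lambda=\lambda(n)$. For a set $I$ of the same size, let $\ex I$ be the total weight of the symmetric difference $I\triangle I_0$. Write $\Delta^M_{IJ}$ and $\Delta_{IJ}$ for the minors of $U$ in the Mahler and Taylor bases, and abbreviate $I_0$ to $0$. We show that, after diagonal rescaling, the $(0,0)$ entry of $\bigwedge^{D(n)}U$ has the size of $\mathsf G_n$ and strictly dominates all other entries. This exterior power then has a unique largest eigenvalue, which gives the vertex.

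\emph{Step 1: the halo.} For $\rho\leq1$, (F1) gives on $v(w)\geq\rho$
\begin{equation}\label{mahler}
v(\Delta^M_{IJ})\geq\rho\Bigl(\sum_Ii-\sum_J\lfloor j/p\rfloor\Bigr)\geq\rho\bigl(\lambda+\ex I-O(1/p)\ex J\bigr).
\end{equation}
Also $\Delta^M_{00}\in(p,w)^\lambda$. We claim that its coefficient $a_\lambda\in A$ of $w^\lambda$ is a unit.

Apply (F3) with $d=n/p$ and $t=0$. The two sums of classical slopes add up to $D(n)n/p$. Their lower bounds from (F1) are $\lambda/(p-1)$ and its counterpart. These also add up to $D(n)n/p$, as one sees by pairing $i$ with $n-1-i$. So both bounds are attained, which by \eqref{mahler} forces $a_\lambda$ to be a unit. This settles the range $v(w)<1$.

\emph{Step 2: change of basis.} The transition matrices are triangular. The Mahler element of degree $i$ has Taylor coefficients in $\frac1{i!}\Z_p$, and the $i$-th Mahler coefficient of a monomial is divisible by $i!$. Combine the first inequality of \eqref{mahler} with Cauchy--Binet. Goodness controls the rows, and the monotonicity of $v(j!)-\rho\lfloor j/p\rfloor$ controls the columns. For $\frac12\leq\rho\leq1$ we get, on $v(w)\geq\rho$,
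\begin{equation}\label{taylor}
v(\Delta_{IJ})\geq\rho\lambda+(\rho-O(1/p))\ex I.
\end{equation}
The same expansion gives $v(\Delta_{00}-a_\lambda w^\lambda)>\lambda/2$ on $v(w)\geq\frac12$.

\emph{Step 3: forced zeros.} Let $j\mapsto j^*$ be the permutation of the basis given by $\Pi$ at $w_d$. By (F2), the $(I,J)$ submatrix has corank at least
\[\#\{j\in J:\deg j<d,\ j^*\notin I\}-D^{\rm ur}(d).\]
So $\Delta_{IJ}$ vanishes at $w_d$ to order at least $m_n(d)-l(d)$, with $l(d)$ defined as follows. For $d>2n$ it counts the $j\in J$ with $\deg j\geq d$ or $j^*\in I$. For $d<2n$ it counts the $j\notin J$ of degree less than $d$ with $j^*\notin I$.

For $I=J=I_0$ we have $l(d)=0$. Since $\Delta_{00}$ has Weierstrass degree $\lambda$, Lemma \ref{degree} shows that all $m_n(d)\geq0$ and that $\Delta_{00}/\mathsf G_n$ is a unit of norm one.

In general, each $j$ counted by $l(d)$ accounts for at most one element of $J\triangle I_0$ and at most one of $I\triangle I_0$, of total weight at least $|d-2n|$. Different $j$ account for different elements. With $e=\ex I+\ex J$, the special value therefore satisfies $l(d')v(\kappa+1-d')\leq0.45e$.

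For the other $d$, charge each $j$ to its heavier element. An element of weight $x$ is charged only by those $d$ with $|d-2n|\leq2x$. For these,
\[\sum_dv(\kappa+1-d)\leq O(1/p)x+\max_dv(\kappa+1-d)\leq(0.01+O(1/p))x.\]
Divide $\Delta_{IJ}$ by its forced zeros and use \eqref{taylor} with $\rho=1$. For $|\kappa|\leq1$ outside the holes,
\[v(\Delta_{IJ}/\Delta_{00})\geq(1-O(1/p))\ex I-\sum_dl(d)v(\kappa+1-d)\geq0.53\ex I-0.47\ex J.\]
Rescaling degree $i$ by $p^{i/2}$ gives the required dominance.
\end{proof}

The Fredholm series factors analytically at such a vertex. We call the multiset of eigensystems between two cuts a \emph{layer}. Symmetric functions of a layer are analytic in $(w,t)$.

\begin{corollary}\label{slopes}
Put $L=\log k$, with $k$ large. Let $n<n+q\leq k^3$ be good cuts with $p-1\mid q$, and let $\kappa$ lie outside their holes. Suppose that $m=v(\kappa+1-d')\geq L^{3/2}$ for some $d'\leq k^4$ as in (F2). Up to $O(qL)$, the mean slope of the layer between the cuts is
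\[\begin{cases}n&\text{if }d'>(p+1)(n+q),\\n+m&\text{if }2(n+q)<d'<(p+1)n,\\n-m&\text{if }(1+1/p)(n+q)<d'<2n.\end{cases}\]
\end{corollary}

\begin{proof}
Let $\nu\asymp q$ be the size of the layer. The ratio $(m_{n+q}(d)-m_n(d))/\nu$ is $1$ on the second range and $-1$ on the third. It is $O(1)$ at $O(q)$ other values and zero elsewhere. The two ranges contain $n+O(q)$ and $n/p+O(q)$ values of $d$. Over $\ell$ consecutive values, with $d'$ omitted, $v(w-w_d)$ sums to $\ell p/(p-1)+O(L)$.
\end{proof}

\section{Interpolation of layers}

From now on $k$ is large, $a=k/2$, $L=\log k$ and $\Lambda=\exp((\log L)^2)$. A quantity is \emph{moderate} if it is at most $\exp((\log L)^{O(1)})$. Moderate quantities are $k^{o(1)}$.

\subsection{Families}
Choose $e_1$ with $p^{e_1}\asymp\Lambda^6$, and put $q_1=(p-1)p^{e_1}$. There is a cut $n_0\leq q_1$ such that $|d-2n_0|\geq p/100$ for all $d\equiv k+1\pmod{p-1}$, and
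\begin{equation}\label{dioph}
\min(v(z-j),e_1)\leq4+2\log_p(1+|j|)\quad\text{for }z\in\{n_0,\,k+1-2n_0\},\ j\in\Z.
\end{equation}
Indeed, the support of $\mu$ has a gap of length at least $(p-1)/8$, which gives a suitable class modulo $p-1$. Condition \eqref{dioph} excludes a proportion $O(p^{-4})$ of the classes modulo $p^{e_1}$. Every positive $n\leq k^3$ congruent to $n_0$ modulo $q_1$ is then a good cut.

A \emph{pattern} consists of at most seven offsets in $q_1\Z\cap[0,k^{1/10}]$ and at most one special value of $d-2n$. For $n\equiv n_0\pmod{q_1}$, adding the offsets to $n$ gives cuts, and hence layers.

Suppose that the lowest and highest layers have the same size $\nu$, and let $\delta_-,\delta_+$ be the determinants of $U$ on them. For an eigensystem between these two layers put
\[\beta=\alpha^\nu/\delta_-,\qquad\beta'=\delta_+/\alpha^\nu,\qquad\gamma=\beta\beta'=\delta_+/\delta_-.\]
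These numbers are integral.

A \emph{family} $u(n,w)$ is a fixed integral polynomial, symmetric within each layer, in values of $y$ on $R$ and on $p^{-1}\fc$, and in $\beta,\beta',\gamma$ when these are defined. It is a power series in $t$ with $v(u)\geq0$.

Let $\rho_d$ now denote the minimum over the cuts of the pattern. Let $\fS_n$ be the set of $\kappa$ such that
\[v(\kappa-k)\geq e_1,\qquad v(\kappa+1-d)\leq0.9\rho_d\quad\text{for }d\equiv k+1\ (\mathrm{mod}\ p-1),\ |d-2n|\leq k^4.\]
Let $E$ be the translation $(n,1+w)\mapsto(n+pq_1,(1+w)(1+p)^{2pq_1})$. It carries holes to holes.

\begin{lemma}\label{differences}
There is a moderate $\Omega$, independent of $u$ and the pattern, such that $v((E-1)^\ell u(n,\cdot))\geq\ell/\Omega$ on $\fS_n$, for $n\leq k^3/2$ and $\ell\leq k^2$.
\end{lemma}

\begin{proof}
First take $1+w=\zeta(1+p)^\kappa$, with $\zeta$ of order $p$ and $\kappa$ a large integer. Let $E_1$ and $E_2$ translate $(n,\kappa)$ by $(0,q_1)$ and $(pq_1,q_1)$. Analyticity in $\kappa$ gives $(E_1-1)^\ell u\equiv0\pmod{p^\ell}$.

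By (F3), $u$ is also a family for the twin cuts $p(\kappa+1)-n-\text{offset}$, with $\beta$ and $\beta'$ exchanged. These cuts and the twin tame character are fixed by $E_2$. So $(E_2-1)^\ell u\equiv0\pmod{p^\ell}$ too.

As $E=E_2E_1^{2p-1}$, the function $\varphi=(E-1)^\ell u(n,\cdot)$ has valuation at least $\ell/2$ at these $\kappa$, hence for all $\kappa\in\Z_p$. Interpolation at $0,p,2p,\dots$ gives valuation at least $\ell/4$ for $v(\kappa)\geq1$. By Lemma \ref{harnack}, $v(\varphi)\gg\ell$ on the circle $v(w)=\frac12$.

Return to the central disc, and let $\phi(\sigma)$ be $v(\varphi)$ on the circle $v(\kappa-k)=\sigma$. Inside this circle and outside the holes, the maximum principle gives
\begin{equation}\label{max}
v(\varphi(\kappa))\geq\phi(\sigma)\Bigl(1-\sum_{v(k+1-d)\geq\sigma}\frac{v(\kappa+1-d)-\sigma}{\rho_d-\sigma}\Bigr).
\end{equation}
By the choice of $n_0$ we have $\rho_d\geq2\min(v(k+1-d),e_1)+2$. Also $\sum1/\rho_d\ll L$.

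For an integer $0\leq s\leq e_1$, the open annulus between $s-1$ and $s$ meets no hole. There $\phi$ is concave and nonnegative, so passing to $\sigma=s-c/L$ loses a factor $O(L)$. For small $c$, \eqref{max} gives $\phi(s)\geq\phi(\sigma)/2$. Thus $\phi(e_1)\gg\ell/O(L)^{e_1+1}$, and this loss is moderate.

Finally apply \eqref{max} with $\sigma=e_1$. By \eqref{dioph}, the holes in this disc satisfy
\begin{equation}\label{thin}
\sum1/\rho_d\ll\Lambda^{-3}.
\end{equation}
At a point of $\fS_n$, at most one $d$ has $v(\kappa+1-d)>10L$. So the sum in \eqref{max} is at most $0.9+o(1)$.
\end{proof}

\subsection{The label as a variable}
Take the least $e_2$ with $p^{e_2-2}\geq2\Omega$, and put $q=p^{e_2+1}q_1$. This is moderate. All offsets will now be multiples of $q$. With $\rho_d$ taken at $n_0$, let
\[\fT=\{|x|\leq1:\ v(k-2qx+1-d)\leq0.9\rho_d\ \text{ for }|d-2n_0|\leq k^{1/2}\}.\]
The discs removed here have centres $c\in\frac12\Z$ near $k/2q$.

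\begin{proposition}\label{interp}
There is a ring homomorphism $u\mapsto\hat u$ from families to $\cO^+(\fT)[[t]]$ modulo $p^{\lfloor k^{1/3}\rfloor}$. It has the following properties, to that precision.
\begin{enumerate}
\item[(i)] If $x\geq0$ is an integer and the cuts for $n_0+qx$ are at most $k/(p+1)$, then $\hat u(x)$ is the value of $u(n_0+qx,\cdot)$ at $\kappa=k$.
\item[(ii)] On common domains it is compatible with changes of pattern. Adding $qb$ to all offsets replaces $x$ by $x+b$.
\item[(iii)] Let the special hole of $\fT$ have integer centre $c$. Let $x\in\fT$ satisfy $v(x-c)\geq L^{3/2}$, and put $u_j=E^ju(n_0,k-2qx)$. Suppose $v(u_j)\geq V$ whenever $k/4\leq pq_1j\leq k^3/2$. Then
\[v(\hat u(x)-u_{p^{e_2}c})\geq V+v(x-c)-O(L).\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $\kappa\in\fS_{n_0}$ put
\[\tilde u(x,\kappa)=\sum_{\ell\leq k^2}\binom{p^{e_2}x}\ell(E-1)^\ell u(n_0,\kappa).\]
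For $|x|\leq p$ the binomial coefficient has valuation at least $-\ell/p^{e_2-2}$. So $v(\tilde u)\geq0$ there, by Lemma \ref{differences}. Moreover $\tilde u$ equals $E^{p^{e_2}x}u$ at the integers $0\leq x\leq k^2/p^{e_2}$.

Two functions bounded by $1$ on $|x|\leq p$ which agree at $k$ integers are congruent modulo $p^k$ on $|x|\leq1$. Hence, modulo $p^k$, the construction is multiplicative and compatible with shifts. For the same reason we may start its Newton series at a node with $pq_1j$ just above $k/4$.

In the Mittag-Leffler expansion in $\kappa$, discard the principal parts at the holes with $|d-2n_0|>k^{1/2}$. This does not increase norms. Where $v(\kappa+1-d)=O(L)$ for the discarded $d$, the error has valuation $\gg k^{1/2}$. These points include the Shilov boundary of the enlarged domain, so multiplicativity is preserved to the stated precision. Now set $\kappa=k-2qx$ to obtain $\hat u$.

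Property (ii) follows. In (i), Proposition \ref{vertex} shows that the true family has no hole at $d=k+1$, so the error estimate applies at $\kappa=k$. For (iii), use the shifted nodes and the inequality $v(\binom y\ell-\binom{y'}\ell)\geq v(y-y')-\log_p\ell$, valid for $y'\in\Z$ and $v(y-y')\geq\log_p\ell$.
\end{proof}

Call a point of a power of $\fT$ \emph{clear} if $v(x_j-c)\leq L^2$ for all coordinates $x_j$ and hole centres $c$. Let $\Phi$ be analytic and bounded by $1$ on that power, and let $N$ be moderate. There are a polynomial $Q_N$ and an integral analytic function $\Phi_N$ on the whole unit polydisc such that
\begin{equation}\label{clear}
0\leq v(Q_N)\leq N/\Lambda,\qquad v(\Phi_N-Q_N\Phi)\geq N\qquad\text{at clear points.}
\end{equation}
Indeed, at a hole of radius $p^{-\rho}$, discard the poles of order greater than $2N/\rho$. Clear the remaining denominators and use \eqref{thin}.

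\section{Main results}

\subsection{Labels and resultants}
Apply the preceding section to each factor, with a common $q$. In weight $k$, the layer with \emph{label} $x$ lies between the cuts $n_0+qx$ and $n_0+q(x+1)$. We use the integers $x\geq0$ with $n_0+q(x+2)\leq k/(p+1)$.

By Corollary \ref{slopes} these layers have slopes less than $k/2$, so they are classical and old. The two $U$-eigenvalues of a spherical eigensystem have product $p^{k+1}$. Hence, over $|t|<1$, these layers cut out distinct direct summands of $(P\otimes V_k)_K$. The complement has rank $O(q)$, and we regard it as one more layer, with label $\infty$.

A layer defines a norm $\Nm(g)=\prod g(y)$ on $R$, a multiplicative polynomial law. Proposition \ref{interp} extends this law to labels $x\in\fT$.

Let $\mathcal S$ be the set of tuples of labels for which the product of the layers meets $\mathcal Y$. The summand of \eqref{ambient} belonging to one tuple has moderate dimension, because it is killed by the norms of the $f_j$, which are powers of $t_j$ modulo $p$. So it suffices to bound $|\mathcal S|$. We fix the set of indices with label $\infty$, and treat those coordinates as constants.

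Let $i\in\Sigma$ be a nonconstant index. Take the norm $\Nm'$ over the layers at all $j\neq i$. For $j\neq i$, $\Nm'(f_j)$ is a power of $t_j$ modulo $(p,\fc_i)$. By Weierstrass division these elements define a finite free algebra, in which the variables $t_j$, $j\neq i$, are eliminated. Let $g,g'$ be the norms of $\Nm'(f_i),\Nm'(f_i')$ from this algebra. They are $R_i$-valued analytic functions of $(x_j)_{j\neq i}$, and
\begin{equation}\label{gg}
g\equiv t_i^n,\qquad g'\equiv h_i^n\pmod p,\qquad n\text{ moderate}.
\end{equation}

Let $Z$ be a variable. A layer at $i$, with norm $\Nm$, \emph{meets $(g,g')$ to order $N$} if $v(\Nm(g'+Zg)(t))\geq N$ for some $|t|<1$. Its \emph{resultant} is the norm of $\Nm(g'+Zg)$ from the finite free algebra defined by $\Nm(g)=0$ in the variable $t$. Meeting to order $N$ implies that the resultant has valuation at least $N$. Conversely, that valuation implies meeting to order $N$ divided by the rank of the algebra.

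Let $F_i(x)$ be the resultant of the layer with label $x_i$. By Proposition \ref{interp}(i),
\begin{equation}\label{zeros}
F_i(s)\equiv0\pmod{p^{\lfloor k^{1/3}\rfloor}}\qquad(s\in\mathcal S).
\end{equation}
All precisions used below are moderate, so we may lift interpolated functions arbitrarily to characteristic zero.

\subsection{A lemma}
This is the only place where the torsion of $P_i/(\varpi,t_i,h_i)$ enters.

\begin{lemma}\label{finite}
Fix $g,g'\in R_i\widehat\otimes\cO_C$ satisfying \eqref{gg}. Let $\Phi(x)$ be the resultant of the layer with label $x$. There is a moderate $N_1$, independent of $g,g'$, such that every class modulo $p$ contains an integer $0\leq x\leq N_1$ with $v(\Phi(x))\leq N_1$.
\end{lemma}

\begin{proof}
We may take $C$ spherically complete. Put $X=qn^4L^8$. Choose $s\asymp X/L^2$ integers of the given class in $[1,X]$, at mutual distance at least $L^2$. Suppose that $v(\Phi)>N_1$ at all of them.

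We obtain $s$ eigenvectors $P_i\to C(\Z_p,C)$, possibly with different values of $t$, on which $g$ and $g'$ have valuation at least $N_1/(qn)^{O(1)}$. By Corollary \ref{slopes} their slopes are distinct and $O(qX)$. On their span $W$, the spectral projectors of $U$ therefore have norm at most $p^{O(sqX)}$. For a large enough moderate $N_1$, the reduction $\overline W$ of the unit ball of $W$ is killed by $t_i^n$ and $h_i^n$.

Put $\tau=v(\det U|_W)=O(sqX)$, and take a vector of norm one in $\bigwedge^sW$. Let $b(e)$ be the least valuation of its Mahler coordinates of total degree $e$. The estimate in (F1) gives
\[\tau+b(e)\geq e+b_0,\qquad b_0=\min_e(b(e)-e/p).\]
The minimum exists because the eigenvectors are analytic. At a minimizing $e$ we get $e\leq2\tau$, so $b_0\geq-2\tau/p$. Thus $b(e)=0$ implies $e\leq2\tau$. An echelon basis shows that a subspace of $\overline W$ of dimension at least $s/2$ has Mahler degree $O(qX)$.

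This subspace takes values in functions on $\Z/p^e$, with $p^e\ll qX$. By Frobenius reciprocity it embeds in the functionals on $P_i/(\varpi,t_i^n,h_i^n)$ fixed by a conjugate of $T_1(p^{\lceil(e+1)/2\rceil})$. That module is filtered by $n^2$ quotients of $P_i/(\varpi,t_i,h_i)$. So (d) gives $s\ll n^2L\sqrt{qX}$, contradicting the choice of $X$.
\end{proof}

\subsection{Nonvanishing on algebraic varieties}
A $\Q$-variety in the space of labels has \emph{bounded complexity} if it is defined by integer polynomials of degree $O(1)$ with coefficients $k^{O(1)}$. By elimination theory, this property passes to intersections, irreducible components and closures of projections.

\begin{proposition}\label{nonvanishing}
Let $\cA$ be $\Q$-irreducible of bounded complexity and dimension $\delta>r-|\Sigma|/2$. Let $s\in\cA\cap\mathcal S$, and let $B=\prod B_j$ be the polydisc with centre $s$ and radius $p^{-b}$, where $b$ is a large constant integer. Then every Shilov point $\eta$ of $\cA\cap B$ is clear, and $v(F_i(\eta))$ is moderate for some $i\in\Sigma$.
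\end{proposition}

\begin{proof}
\emph{Step 1: a direction.} The point $\eta$ lies above the Gauss point of $\prod_{j\in\Theta}B_j$ for some set $\Theta$ of $\delta$ indices. For a hole centre $c$, the function $x_j-c$ is nonzero on $\cA$, since it is nonzero at $s$. It satisfies an equation over $\Z[x_\Theta]$ with coefficients $k^{O(1)}$ and nonzero constant term. So its valuation at $\eta$ is $O(L)$, and $\eta$ is clear.

Some $i\in\Theta\cap\Sigma$ has the property that no other nonconstant coordinate is algebraic over $\Q(x_i)$. Otherwise these indices would have distinct partners outside $\Theta$, giving $\delta+|\Sigma|-r\leq r-\delta$. Fix such an $i$.

Adjoin the other coordinates of $\Theta$ to the ground field, with their Gauss valuation. We obtain a normal curve of bounded degree over the $x_i$-line, with a lift of $\eta$ above the Gauss point of $B_i$.

\emph{Step 2: discs on the curve.} Consider the characteristic polynomials of the $x_j-s_j$ over the $x_i$-line. Choose a subdisc $B'\subset B_i$, with integer centre and relative radius $\gg1$, containing no zero or pole of their nonzero coefficients. Then $v(x_j-s_j)$ is locally constant above $B'$. Valuations of coordinates are $O(1)$-Lipschitz along paths. So, for large $b$, a lift starting at $\eta$ of a segment into $B'$ stays in the unit polydisc, at distance at least $1$ from the boundary.

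Let $c\in B'\cap[0,k]$ be an integer, outside $O(1)$ exceptional values. The cover is unramified at $c$, with discriminant of valuation $O(L)$. By Hensel's lemma, our lifted path enters a disc $\mathcal D_c$ mapping isomorphically to $v(x_i-c)\geq L^{3/2}$. On it, the variation of each coordinate has valuation at least $L^{3/2}-O(L)$.

For nonconstant $x_j$ with $j\neq i$, the form $dx_i\wedge dx_j$ is nonzero on $\cA$. After excluding $O(1)$ more values of $c$, the value of $x_j$ above $c$ is therefore transcendental over $\Q$. The height argument of Step 1 now gives $v(x_j-c')=O(L)$ on $\mathcal D_c$, for every $j\neq i$ and every hole centre $c'$. In particular, \emph{$g$ and $g'$ are analytic on all of $\mathcal D_c$}.

Write $F^\ell$ for $F_i$ with $x_i$ replaced by $x_i+\ell$. Apply Lemma \ref{harnack} to its approximations \eqref{clear}. A moderate lower bound for $v(F^\ell)$ then passes between $\eta$ and the circle $v(x_i-c)=L^2$ of $\mathcal D_c$, in either direction, with the loss of a factor $L^{O(1)}$.

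\emph{Step 3: one reflection.} Let $\ell\geq0$ and $H\geq q^3$ be moderate integers, with $8\mid H$. Let $N$ be moderate and greater than a large fixed power of $H$. We claim:
\begin{equation}\label{reflection}
v(F^\ell(\eta))\geq N\ \Longrightarrow\ v(F^{\ell'}(\eta))\geq N/H^{O(1)}\ \text{ for some }\ell'\in[\ell+\tfrac H8,\ell+11H].
\end{equation}
Here the integer $n$ of \eqref{gg} is $q^{O(1)}$, so all degrees below are $H^{O(1)}$. Call a quantity \emph{negligible} if its valuation is at least $N/H^{O(1)}$.

Choose $c$ as in Step 2 with $(k+1)/2=n_0+q(c+\ell+H+O(1))$. Use patterns based at the label $x_i+\ell-9H$, declare the hole at $x_i=c$ special, and measure offsets in units of $q$. The special value $d'$ has $d'/2$ at offset $10H+O(1)$. Define $\beta,\beta',\gamma$ by the layers $[0,1]$ and $[20H,20H+1]$. Between them lie
\[\mathcal B=[1,20H],\quad\mathcal B_-=[1,9H+\tfrac H8],\quad\mathcal B_+=[9H+\tfrac H8,20H],\quad\mathcal B_0=[9H,9H+1].\]
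The resultant of $\mathcal B_0$ is $F^\ell$. Put $m=v(q(x_i-c))$ and
\[m_1=q^2L^3,\qquad m_2=qH/2,\qquad m_3=8qH.\]
The interpolation of $\mathcal B$ is defined on $\mathcal D_c$ for $m\leq m_3$. Those of the other three layers are defined for $m\leq0.7qH$.

Corollary \ref{slopes} says that slopes below the offset $10H$ are raised by $m$, and those above it are lowered by $m$. Individual slopes are bounded by the mean slopes of the neighbouring layers. Up to $O(qL)$, we find
\begin{equation}\label{drift}
\frac{v(\beta)}\nu\leq20qH-2m\ \text{ on }\mathcal B,\quad\frac{v(\beta)}\nu\geq9qH\ \text{ on }\mathcal B_0,\quad\frac{v(\beta)}\nu\leq9.125qH\ \text{ on }\mathcal B_-.
\end{equation}
For $m\geq m_1-1$ these bounds also hold for the roots of the interpolated polynomials $\Nm(T-\beta)$. Indeed, Proposition \ref{interp}(iii), applied to coefficients, transfers lower bounds for $v(\beta)$ and $v(\beta')$. It transfers the value of $v(\gamma)$, which varies by only $O(q^2L)$ among the nodes. Upper bounds for $v(\beta)$ then follow from the identity $\Nm(T\beta'-\gamma)=\Nm(\beta')\Nm(T-\beta)$.

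Over the annulus $m_1-1\leq m\leq m_3$, consider the normalized finite cover with coordinates $(t,T)$ defined by
\[\Nm_{\mathcal B}(g)=0,\qquad\Nm_{\mathcal B}(T-\beta)=0.\]
The function $T$ is a unit on it, so $\theta=v(T)/\nu+m/2$ is harmonic. With a second variable $Z'$, put
\[\Psi_{\mathcal B}=\Nm_{\mathcal B}\bigl(g'+Zg+Z'(T-\beta)\bigr),\]
and define $\Psi$ likewise for the other layers. Then $\phi=v(\Psi_{\mathcal B})\geq0$ is superharmonic.

By Step 2 and concavity, $F^\ell$ is negligible on the circle $m_2$. So $\Nm_{\mathcal B_0}(g'+Zg)$ is negligible there at some $t$. As an identity of symmetric polynomials, this norm divides the resultant in $T$ of $\Nm_{\mathcal B_0}(T-\beta)$ and $\Psi_{\mathcal B_0}$. Hence $\Psi_{\mathcal B_0}$ is negligible at a root $T$ of $\Nm_{\mathcal B_0}(T-\beta)$.

Since $\Nm_{\mathcal B_0}$ divides $\Nm_{\mathcal B}$, a negligible change of $(t,T)$ gives a point $\xi$ of the cover at which $\Psi_{\mathcal B}$ is negligible. By \eqref{drift}, $\theta(\xi)\geq9.24qH$. Also $\theta\leq8.1qH$ above $m_3$ and $\theta\leq21qH$ above $m_1$. Lemma \ref{green} gives a point $\xi'$ above $m_1$ at which $\Psi_{\mathcal B}$ is negligible and $\theta>9.2qH$.

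By \eqref{drift}, $v(T)$ at $\xi'$ exceeds the valuation of every root of $\Nm_{\mathcal B_-}(T-\beta)$. This polynomial is the leading coefficient of $\Psi_{\mathcal B_-}$ in $Z'$, so $v(\Psi_{\mathcal B_-})\leq H^{O(1)}$. Thus $\Psi_{\mathcal B_+}$ is negligible. Setting $Z'=0$, we see that the resultant of $\mathcal B_+$ is negligible on the circle $m_1$.

By concavity it is negligible on the circle $v(x_i-c)=L^2$. There the norm of $\mathcal B_+$ is the product of the norms of its layers of length one, by repeated use of Proposition \ref{interp}(ii). One of these layers has negligible resultant. Step 2 carries this back to $\eta$ and proves \eqref{reflection}.

\emph{Step 4: many reflections.} Put $N=L^3N_1$ and $n'=\lfloor N/L^2\rfloor$. Let $\tau$ be least with $2^\tau\geq pn'$, so that $\tau=(\log L)^{O(1)}$. For $j=\tau,\dots,1$ in turn, either apply \eqref{reflection} with $H=1000^jq^3$ or do nothing. The resulting $2^\tau$ shifts $\ell$ are distinct, and the total loss is moderate. So if $v(F_i(\eta))$ exceeds a suitable moderate bound, then $v(F^\ell(\eta))\geq N$ for $n'$ shifts in one class modulo $p$.

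Freeze $g,g'$ at $\eta$, and let $\Phi$ be as in Lemma \ref{finite}. The function $\Phi_N$ has valuation at least $N$ at the $n'$ points $x_i(\eta)+\ell$. These lie in a disc of radius $p^{-1}$ with integer centre, and their differences have valuation at most $L$. Lagrange interpolation gives $v(\Phi_N)\geq\min(n',N-n'L)=n'$ on this disc. By \eqref{clear}, $v(\Phi)\geq n'-N/\Lambda>N_1$ at its integers in $[0,N_1]$. This contradicts Lemma \ref{finite}.
\end{proof}

\subsection{Counting}

\begin{proposition}\label{count}
If $\cA$ is as in Proposition \ref{nonvanishing}, then $\cA\cap\mathcal S$ lies in $O(k^\epsilon)$ proper subvarieties of bounded complexity.
\end{proposition}

\begin{proof}
It suffices to treat the set $\mathcal S'$ of points of $\cA\cap\mathcal S$ congruent to a given $s$ modulo $p^{b+1}$. Let $\Phi$ be a generic integral linear combination of the coefficients of the $F_i$. Its valuation at all Shilov points of $\cA\cap B$ is at most some moderate $N_2\geq1$. Put $N=2\lceil\Lambda N_2\rceil$. By \eqref{clear} and \eqref{zeros}, $v(\Phi_N)\leq2N/\Lambda$ at these points, and $v(\Phi_N)\geq N$ on $\mathcal S'$.

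Normalize the coordinates on $B$. A generic linear projection $z$ makes $\cA\cap B$ finite of bounded degree over the unit $\delta$-disc. Let $\Xi(z)$ be the norm of $\Phi_N$. Apply Lemma \ref{harnack} to the curve above a generic line through the origin. It shows that $\Xi$ has Gauss valuation $O(N/\Lambda)$ at radius $p^{-1/2}$. Since $\Xi$ is integral on the unit disc, its normalized reduction at radius $p^{-1/2}$ has degree $O(N/\Lambda)$.

On $\mathcal S'$ we have $|z|\leq p^{-1}$ and $v(\Xi)\geq N$. After a generic linear change, apply Weierstrass division by $\Xi$ at radius $p^{-1/2}$, and truncate the other variables in degree $N$. It follows that the image of $\cO_C\langle z\rangle$ in $(\cO_C/p^{N/2})^{\mathcal S'}$ lies in a module with $O(N^\delta/\Lambda)$ generators. The coordinates are integral of bounded degree over $\cO_C\langle z\rangle$. So the image of $\Z[x]$ in $(\Z/p^{N/2})^{\mathcal S'}$ also has $O(N^\delta/\Lambda)$ generators.

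Choose $\delta$ coordinates algebraically independent on $\cA$. For a small constant $c$, there are $\gg(N/L)^\delta$ monomials in them of degree at most $cN/L$. This is much larger than $N^\delta/\Lambda$. By the box principle, some nonzero integer combination $Q$, with coefficients of size at most $p^{N/4}$, is divisible by $p^{N/2}$ on $\mathcal S'$. As $|Q|<p^{N/2}$ there, it vanishes on $\mathcal S'$. Lemma \ref{det} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Start with the whole space of labels, and apply Proposition \ref{count} to irreducible components, at most $r$ times in succession. This covers $\mathcal S$ by $O(k^{r\epsilon})$ varieties of bounded degree and of dimension at most $\sigma=\lfloor r-|\Sigma|/2\rfloor$. Each has $O(k^\sigma)$ integer points in $[0,k]^r$.
\end{proof}

\section{Application}

\begin{proof}[Proof of Theorem \ref{A}]
Identify $\PGL_2(F\otimes\Q_p)$ with $G^r$, and let $\Sigma$ index the primes with $\mu(\mathfrak p)=0$. Since $p\geq5$ splits completely, the stabilizers in $Y(K_f)$ have order prime to $p$. The completed homology groups $\widetilde H_j$ are finitely generated over $\cO[[K^r]]$ and carry an action of $G^r$. There is a spectral sequence \cite{CE09,Ma}
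\[H_l(K^r,\widetilde H_j\otimes V_k^{\otimes r})\Longrightarrow H_{l+j}(Y(K_f),V_k^{\otimes r}).\]
By the Eichler--Shimura isomorphism, the abutment has dimension at least $\dim S_k(K_f)$. It remains to check the hypothesis of Theorem \ref{B} for each $\widetilde H_j$.

Fix $i\in\Sigma$, and put $K'=\prod_{l\neq i}K_1$. A second spectral sequence, with
\[E^2_{l,j}=\mathrm{Tor}_l^{\cO[[K']]}(\F,\widetilde H_j),\]
converges to the completed mod $p$ homology of the tower at the $i$-th prime. The $\F[[K_1]]$-ranks of the latter are the limits of the normalized mod $p$ Betti numbers of the tower (see \cite{CE11}), so they vanish.

Suppose that $E^2_{0,j'}$ is torsion for all $j'<j$. Apply Proposition \ref{equations} to $\widetilde H_{j'}$ and the index $i$, and resolve by sums of the modules $\mathbf P$. Block by block, each $E^2_{l,j'}$ is killed by $\varpi$, by $f_i$ and $f_i'$, and by the ideals $\fb$ of the other factors. It is therefore killed by $t_i$ and $h_i$, and is torsion by (c). Every differential into the position $(0,j)$ thus has torsion source, so $E^2_{0,j}$ is torsion. By induction Theorem \ref{B} applies to all $\widetilde H_j$.
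\end{proof}

\end{document}
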